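\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Example}[subsection]{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\X}{{\mathrm X}}
\newcommand{\Br}{{\mathrm{Br}}}
\newcommand{\inv}{{\mathrm{inv}}}
\newcommand{\per}{{\mathrm{per}}}
\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\lcm}{{\mathrm{lcm}}}

\begin{document}

\title[Noncyclic Division Algebras over $\Q_2((t))$]
{Noncyclic Division Algebras over $\Q_2((t))$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brussel showed that a complete discretely valued field with residue field $\Q_2$
has a noncyclic division algebra of each degree $2^r\geq 4$, although period equals index over such a field.
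We give a short proof, the same in all degrees, which uses no maximal subfield computations.
The same method identifies all noncyclic division algebras when the residue field is any finite extension of $\Q_p$.
\end{abstract}
\maketitle

\section{Introduction}

The size of the division algebras over a field is measured by its {\it Brauer dimension},
which bounds the index of a class by a power of its period.
Their structure is measured by its {\it cyclic length},
which counts the cyclic algebras needed to express a class.
Both numbers are one for $p$-adic fields and number fields.
Does Brauer dimension one always force cyclic length one?
Brussel showed that it does not: over $\Q_2((t))$ period equals index, yet there are
noncyclic division algebras of every degree $2^r\geq 4$ \cite[Theorem 3.2]{Br19}.

Noncyclic division algebras go back to Albert \cite{Al32}, who also found some
whose period equals their degree \cite{Al33}, over fields of larger Brauer dimension.
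Further history is in the introduction to \cite{Br19}.
Brussel's algebras have classes $\alpha+(-1,t)$, with $\alpha\in\Br(\Q_2)$.
His proof describes the possible cyclic maximal subfields, restricts the class to each of them,
and uses corestriction to obtain a norm condition over $\Q_2$.
He settles this condition in degree four by going through the quadratic extensions of $\Q_2$,
exhibiting a cyclic quartic extension above three of them,
and a second corestriction argument reduces the higher degrees to degree four.
We know of no other proof in the literature.

In this paper we keep these examples and replace the proof (Theorem~\ref{main}).
A cyclic algebra is given by a character $\chi$ and a scalar $b$, and we keep track of both.
Expanding the class $(\chi,b)$ by bilinearity and comparing it with $\alpha+(-1,t)$
gives one relation among square classes of $\Q_2$, and two quaternion symbols show that the relation is impossible.
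The only Hilbert symbol whose value we quote is $(-1,-1)$.
Read in the other direction, the same expansion produces cyclic algebras (Theorem~\ref{rest}).
This recovers the cyclicity results of \cite{Br19}, and extends them to a complete list of the
noncyclic division algebras over $k((t))$ for every $p$-adic field $k$ (Corollary~\ref{list}).

Besides the examples, we owe to \cite{Br19} the idea of separating a character into its unramified and
ramified parts, and the use of $(-1,-1)$ as the obstruction.
The identity $(a,-1)=0$ in our proof is the easy half of Albert's classical criterion for
embedding a quadratic extension in a cyclic quartic one.
Expanding cyclic classes in coordinates is a standard technique.
It is used in \cite{Br22} for the tame Brauer group of a henselian field with finite residue field,
a setting that excludes the $2$-primary classes over $\Q_2((t))$.

\section{Notation and Background}

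Everything in this section is textbook material. Algebras are central and finite-dimensional.

\subsection{For General Fields}\label{general}
Let $F$ be a field of characteristic zero, and let $\X(F)$ be the group of continuous
$\Q/\Z$-valued characters of its absolute Galois group.
We write $\X(F)$ and $\Br(F)$ additively, and $|\chi|$ for the order of a character $\chi$.
The cyclic algebra construction defines a bilinear pairing
\[\X(F)\times F^\times\longrightarrow\Br(F),\qquad(\chi,b)\longmapsto\text{the class }(\chi,b).\]
A division algebra of degree $n$ is {\it cyclic} if it has a maximal subfield that is cyclic over $F$.
This holds if and only if its class equals $(\chi,b)$ for some $\chi$ with $n\chi=0$
(see \cite[XIV, \S1]{Se79} and \cite[\S\S2.5, 4.5, 4.7]{GS}).
The {\it $n$-cyclic length} of $F$ is the least $s$ such that every class of period $n$
is a sum of at most $s$ classes $(\chi,b)$ with $|\chi|=n$.

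If $F$ contains a primitive $e$-th root of unity, fix one.
Kummer theory then gives an isomorphism $x\mapsto(x)_e$ from $F^\times/F^{\times e}$ to the $e$-torsion of $\X(F)$.
Put $(x,y)_e=((x)_e,y)$, and write $(x,y)$ for the quaternion class $(x,y)_2$.
By \cite[XIV, \S2]{Se79},
\begin{equation}\label{symbols}
(x,y)_e=-(y,x)_e\qquad\text{and}\qquad(x,x)_e=(x,-1)_e.
\end{equation}

\subsection{For Laurent Series Fields}\label{laurent}
A complete discretely valued field $K$ whose residue field $k$ has characteristic zero
is isomorphic to $k((t))$ \cite[II, \S4]{Se79}.
We regard $\X(k)$ and $\Br(k)$ as subgroups of $\X(K)$ and $\Br(K)$.
Witt's theorem (\cite[XII, \S3]{Se79}, \cite[\S6.3]{GS}) says that
\begin{equation}\label{witt}
\Br(k)\oplus\X(k)\longrightarrow\Br(K),\qquad\alpha\oplus\theta\longmapsto\alpha+(\theta,t)
\end{equation}
is an isomorphism. The group $1+tk[[t]]$ is divisible, so in a class $(\chi,b)$ over $K$
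we may always take $b=ut^j$, with $u\in k^\times$ and $j\in\Z$.

If $-1$ is not a square in $k$, every $\chi\in\X(K)$ of $2$-power order has the form
\begin{equation}\label{char}
\chi=\psi+\epsilon\,(t)_2,\qquad\psi\in\X(k),\quad\epsilon\in\{0,1\}.
\end{equation}
Indeed, the inertia group of $K$ is $\varprojlim\mu_m$, and conjugation acts on it through the
Galois action on roots of unity \cite[IV, \S2]{Se79}.
Characters are invariant under conjugation, so if $\chi$ has order $m$ on inertia then $\mu_m\subset k$.
Thus $m\leq 2$, and either $\chi$ or $\chi-(t)_2$ is trivial on inertia.

\subsection{For $p$-adic Fields}\label{local}
Let $k$ be a finite extension of $\Q_p$. There is an isomorphism $\inv:\Br(k)\to\Q/\Z$,
and an extension of degree $n$ multiplies invariants by $n$ \cite[XIII, \S3]{Se79}.
The class $(-1,-1)$ is nonzero over $\Q_2$ and zero over $\Q_p$ for odd $p$ \cite[III, \S1.2]{Se73}.
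So it is nonzero over $k$ exactly when $p=2$ and $[k:\Q_2]$ is odd.

The remaining facts are not needed for Theorem~\ref{main}.
By local class field theory, the formula $\theta(u)=\inv(\theta,u)$ identifies $\X(k)$ with the group of
continuous characters of $k^\times$ of finite order \cite[XIV, \S\S1, 6]{Se79}.
Moreover $k^\times\simeq\mu(k)\times\Z\times\Z_p^{[k:\Q_p]}$, where $\mu(k)$ is the finite group of roots of unity in $k$
\cite[II.5.7]{Ne}.
Hence if $\ell$ is prime and $\zeta$ generates the $\ell$-primary part of $\mu(k)$,
the characters of $\ell$-power order that vanish on $\zeta$ form a divisible group.

\section{Results}

Throughout this section $k$ is a finite extension of $\Q_p$,
and $K=k((t))$ is the complete discretely valued field with residue field $k$.
We first recall why $K$ has Brauer dimension one.

\begin{Proposition}\label{perind}
The period and index of $\delta=\alpha+(\theta,t)\in\Br(K)$ both equal $n=\lcm\{\per(\alpha),|\theta|\}$.
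\end{Proposition}

\begin{proof}
The period is $n$ by \eqref{witt}. Enlarge the cyclic extension of $k$ defined by $\theta$
to any extension $E/k$ of degree $n$, say by adjoining a root of a uniformizer.
Then $E$ kills both $\theta$ and $\alpha$, so $E((t))$ splits $\delta$.
Therefore $\ind(\delta)$ divides $n$, and it is a multiple of the period.
\end{proof}

\begin{Theorem}\label{main}
Suppose $k=\Q_2$, or more generally that $(-1,-1)\neq 0$ in $\Br(k)$.
Then for every $n=2^r\geq 4$ there is a noncyclic $K$-division algebra of degree $n$,
namely the one with class $\alpha+(-1,t)$, for any $\alpha\in\Br(k)$ of period $n$.
\end{Theorem}

\begin{proof}
The algebra has degree $n$ by Proposition~\ref{perind}.
Suppose it is cyclic. Since $-1$ is not a square in $k$, Section~\ref{laurent} lets us write
\[\alpha+(-1,t)=\bigl(\psi+\epsilon\,(t)_2,\;ut^j\bigr)\]
with $\psi\in\X(k)$, $n\psi=0$, $\epsilon\in\{0,1\}$, and $u\in k^\times$.
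By bilinearity and \eqref{symbols}, the right side is
$(\psi,u)+j(\psi,t)+\epsilon\,((-1)^ju,t)$. So by \eqref{witt},
\begin{equation}\label{compare}
\alpha=(\psi,u)\qquad\text{and}\qquad(-1)_2=j\psi+\epsilon\,((-1)^ju)_2.
\end{equation}

Put $h=n/2$, an even number, and choose $a\in k^\times$ with $h\psi=(a)_2$. Then
\[(a,u)=h\alpha\neq 0\qquad\text{and}\qquad(a,a)=(a,-1)=(\psi,(-1)^h)=0.\]
Doubling the second equation of \eqref{compare} gives $2j\psi=0$, hence $2j\alpha=0$ by the first.
Thus $j=sh$ for some integer $s$. In particular $j$ is even, and the second equation becomes
\[-1\equiv a^su^\epsilon\pmod{k^{\times 2}}.\]
Pairing this with $a$ gives $0=\epsilon\,(a,u)$, so $\epsilon=0$.
Pairing it with $-1$ then gives $(-1,-1)=s\,(a,-1)=0$, a contradiction.
\end{proof}

\begin{Remark}
The arithmetic of $k$ served only to supply $\alpha$ and to compute the degree.
Over any field $k$ of characteristic zero with $(-1,-1)\neq 0$, the proof shows that
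if $\alpha$ has period $n=2^r\geq 4$, then $\alpha+(-1,t)$ is not represented by a cyclic algebra of degree $n$.
\end{Remark}

The next theorem says that in prime-power degree there are no other examples.

\begin{Theorem}\label{rest}
Let $D$ be a $K$-division algebra with class $\delta=\alpha+(\theta,t)$, whose degree $n>1$ is a power of a prime $\ell$.
Then $D$ is cyclic, unless $4\mid n$, $\theta=(-1)_2$, and $(-1,-1)\neq 0$ in $\Br(k)$.
\end{Theorem}

\begin{proof}
Let $d=|\theta|$, let $\zeta$ generate the $\ell$-primary part of $\mu(k)$, and let $e$ be the order of $\zeta$.
If $\theta=j\psi$ for some $\psi\in\X(k)$ of order $n$, then $\alpha=(\psi,u)$ for some $u\in k^\times$,
and $\delta=(\psi,ut^j)$, so $D$ is cyclic.
This applies when $d=n$, and by divisibility (Section~\ref{local}) when $\theta(\zeta)=0$.
So assume $d<n$ and $\theta(\zeta)\neq 0$. Then $\per(\alpha)=n$, and $\ell$ divides both $d$ and $e$.

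It suffices to find $u\in k^\times$, $\psi\in\X(k)$, and integers $j,c$ such that
\begin{equation}\label{goal}
\theta=j\psi+c\,(u)_e,\qquad|\psi|=|\psi(u)|=n,\qquad\ell\mid j,\qquad e\mid nc.
\end{equation}
For after multiplying $\psi$ by a suitable unit modulo $n$, and $j$ by its inverse,
we have $(\psi,u)=\alpha$. Then $n$ kills $\psi-c\,(t)_e$, and by \eqref{symbols}
\[\bigl(\psi-c\,(t)_e,\;ut^j\bigr)=\alpha+(\theta,t)-cj\,(t,-1)_e=\delta,\]
since $(t,-1)_e$ is killed by $\gcd(2,e)$, which divides $\ell$.

{\it Case 1: $|\theta(\zeta)|<d$.}
The characters $\theta$ and $(\zeta)_e$ have orders $d$ and $e$.
As $k^\times$ is not a union of two proper subgroups, there is a $u$ on which
neither $\frac d\ell\theta$ nor $\frac e\ell(\zeta)_e$ vanishes.
Then $(u)_e(\zeta)=-(\zeta)_e(u)$ has order $e$, so we can choose $c$ with $c\,(u)_e(\zeta)=\theta(\zeta)$.
Since $\frac d\ell\theta(\zeta)=0$, the number $e$ divides $\frac d\ell c$.
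By divisibility, $\theta-c\,(u)_e=\frac nd\psi$ for some $\psi$.
Multiplying by $\frac d\ell$ gives $\frac n\ell\psi=\frac d\ell\theta$,
so $\psi$ and $\psi(u)$ have order $n$. Thus \eqref{goal} holds with $j=n/d$.

{\it Case 2: $|\theta(\zeta)|=d$.}
Then $d\mid e$, and by Kummer theory $\theta=\frac ed(u)_e$ for some $u$.
If $u\notin\langle\zeta\rangle k^{\times\ell}$, some character of order $\ell$ vanishes on $\zeta$ but not on $u$.
By divisibility it has the form $\frac n\ell\psi$, and \eqref{goal} holds with $j=0$ and $c=e/d$.
Otherwise $u=\zeta^mw^\ell$ with $w\in k^\times$, and
\[0\neq\tfrac d\ell(\theta,\zeta)=\tfrac e\ell(u,\zeta)_e=m\tfrac e\ell(\zeta,-1)_e.\]
Since $\gcd(2,e)$ kills $(\zeta,-1)_e$, this forces $e=\ell=2$, $m$ odd, and $(-1,-1)\neq 0$.
Then $\theta=(u)_2=(-1)_2$ and $n>d=2$, which is the excluded case.
\end{proof}

\begin{Corollary}\label{list}
A $K$-division algebra of degree $n$ with class $\delta=\alpha+(\theta,t)$ is noncyclic if and only if
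\begin{enumerate}
\item[\rm(i)] $p=2$ and $[k:\Q_2]$ is odd,
\item[\rm(ii)] $4$ divides $n$, and
\item[\rm(iii)] the $2$-primary part of $\theta$ is $(-1)_2$.
\end{enumerate}
For $n>1$, the $n$-cyclic length of $K$ is two if {\rm(i)} and {\rm(ii)} hold, and one otherwise.
\end{Corollary}

\begin{proof}
A division algebra is cyclic if and only if its primary components are:
the $\ell$-primary part of $(\chi,b)$ is $(\chi_\ell,b)$, where $\chi_\ell$ is the $\ell$-primary part of $\chi$,
and a compositum of cyclic extensions of coprime degrees is cyclic.
Under (ii) and (iii), the $2$-primary part of $\per(\alpha)$ is that of $n$, by Proposition~\ref{perind}.
So the first statement follows from Theorems~\ref{main} and~\ref{rest}.

If (i) and (ii) hold, then $\alpha+(-1,t)$ is noncyclic of degree $n$ whenever $\per(\alpha)=n$.
It remains to write an arbitrary noncyclic $\delta$ as a sum of two cyclic classes of degree $n$.
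The class $\delta-(-1,t)$ has period $n$ and fails (iii), so it equals $(\chi,b)$ with $|\chi|=n$.
Then $\delta=(\chi,b/t)+(\chi+(-1)_2,t)$, and $\chi+(-1)_2$ has order $n$ because $4\mid n$.
\end{proof}

\begin{Example}
Let $K=\Q_2((t))$, and let $\psi$ be an unramified character of $\Q_2$ of order $n=2^r\geq 4$,
so that $(\psi,2)$ has period $n$ and $(\psi,-1)=0$.
The division algebra with class $(\psi,2)+(-1,t)$ is noncyclic.
The one with class $(\psi,2)+(-2,t)$ is cyclic, because that class equals $(\psi+(t)_2,-2)$.
\end{Example}

\end{document}
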